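\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times,bbm}

\def\Tr{\mbox{Tr}}
\def\Det{\mbox{Det}}
\def\rank{\mbox{rank}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\rr}{\mathbbm{R}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dilations, degradability and zero capacity\\ of multi-mode bosonic Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unitary dilation of a multi-mode bosonic Gaussian channel is used to compare what the receiver and the environment can learn about the input. We prove that a Gaussian channel on any number of modes is either anti-degradable or has positive quantum capacity when used together with a $50\%$ pure-loss channel. Gaussian inputs suffice, and an explicit one-parameter matrix inequality decides between the two cases, with no assumption on ranks. Next, we show that every Gaussian channel with positive partial transpose (PPT) has zero private capacity, and that the same holds on a neighbourhood of every PPT channel whose complete positivity condition is strict. Both the alternative and the statement on PPT channels fail in finite dimensions. Finally, a two-mode family is analyzed in closed form. It yields an open set of Gaussian channels that are neither anti-degradable nor PPT and have zero private and quantum capacity. Each of them transmits quantum information when paired with the $50\%$ pure-loss channel, whose private capacity is also zero.
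\end{abstract}

\tableofcontents

\bigskip\bigskip

Loss, amplification and thermal noise in a linear optical link are described by bosonic Gaussian channels \cite{HW}. A basic question about such a channel is whether it can carry quantum or private information at all. The standard approach compares the output with the environment of a unitary dilation \cite{CGH,WPG}. Caruso, Eisert, Giovannetti and Holevo \cite{CEGH} developed this approach for many modes. They constructed dilations of all Gaussian channels and gave a weak-degradability criterion for invertible coupling matrices and Gaussian connecting maps. They also found two-mode channels with zero quantum capacity, all of which are anti-degradable with respect to a pure environment. The size of the dilation was reduced in Ref.~\cite{CEGH2}, and anti-degradability was later expressed as a semidefinite program, solved in closed form for one output mode \cite{LKAW}.

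For one mode the question has recently been settled. Non-Gaussian inputs enlarge the known region of positive capacity \cite{Mele}, and in fact the quantum capacity vanishes exactly for anti-degradable channels (see Ref.~\cite{OneMode} and the proofs cited there). For several modes there is a second obstruction, positivity of the partial transpose (PPT) \cite{HW}. There is also superactivation \cite{SY}: Smith, Smolin and Yard \cite{SSY} found Gaussian PPT channels that transmit quantum information when paired with a $50\%$ attenuator, and further examples appear in Ref.~\cite{LTAL}. In finite dimensions the situation is now known to be richer still. Zero capacity occurs outside the anti-degradable and PPT classes \cite{ZW1,Wu}. Some channels that are not anti-degradable cannot be activated by any anti-degradable helper \cite{ZW1,Hirche}. The private capacity can itself be superactivated \cite{ZW2,UHE}. To our knowledge, none of these three phenomena had been either found or excluded for multi-mode Gaussian channels.

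Here we decide all three. We start by describing every linear copy of the output signal that the environment of a dilation can form. We then prove that \emph{every} Gaussian channel that is not anti-degradable has positive quantum capacity together with one fixed helper, the $50\%$ pure-loss channel (Theorem~\ref{thm:AD}). Along the way we obtain a weak-degradability criterion free of the restrictions of Ref.~\cite{CEGH}, and we confirm the minimal size of a mixed environment conjectured in Ref.~\cite{CEGH2}. Next we show that all Gaussian PPT channels have zero private capacity (Theorem~\ref{thm:PPT}), and that zero private capacity extends beyond the PPT set (Theorem~\ref{thm:beyond}). The last section treats two modes, where these results give channels of zero capacity that are neither anti-degradable nor PPT, and a Gaussian superactivation of the private capacity.

\section{Multi-mode bosonic Gaussian channels}

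We use the phase-space conventions of Ref.~\cite{CEGH}, but allow the input and the output to have different numbers of modes.

\subsection{Notation and preliminaries}

The commutation matrix of $n$ modes with coordinates $\hat R=(\hat Q_1,\dots,\hat Q_n;\hat P_1,\dots,\hat P_n)$ is
\begin{equation}
\sigma_{2n}=\begin{bmatrix}0&\one_n\\-\one_n&0\end{bmatrix}.
\end{equation}
We usually drop the subscript, and take direct sums for composite systems. A bar denotes entrywise complex conjugation, and $\re$ and $\im$ are also entrywise. The Weyl operators $\hat V(z)=\exp[i\hat Rz]$, $z\in\rr^{2n}$, satisfy
\begin{equation}\label{weyl}
\hat V(z)\hat V(z')=e^{-\frac i2z^T\sigma z'}\,\hat V(z+z').
\end{equation}
A centred Gaussian state has $\Tr[\hat\rho\hat V(z)]=e^{-z^T\gamma z/4}$, with a real symmetric covariance matrix $\gamma\geqslant\pm i\sigma$. It is pure if and only if $\gamma$ is symplectic. Every covariance matrix obeys
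\begin{equation}\label{edge}
\gamma+i\tau\sigma\geqslant(1-|\tau|)\gamma>0,\qquad -1<\tau<1 .
\end{equation}
A symplectic eigenvalue $\nu$ contributes $\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2$ to the entropy, and a factor $\nu^2-\tau^2$ to $\Det[\gamma+i\tau\sigma]$. Integration gives the known formula (see, e.g., Ref.~\cite{Mele})
\begin{equation}
S(\gamma)=n(1-\ln2)+\frac14\int_{-1}^1\ln\Det[\gamma+i\tau\sigma]\,d\tau .
\end{equation}
In particular, for any real vector $d$,
\begin{equation}\label{rankone}
S(\gamma+dd^T)-S(\gamma)=\frac14\int_{-1}^1\ln\big[1+d^T(\gamma+i\tau\sigma)^{-1}d\big]\,d\tau .
\end{equation}

\subsection{Channels and capacities}

Up to an irrelevant displacement, a bosonic Gaussian channel (BGC) $\Phi$ from $n$ to $n'$ modes acts in the Heisenberg picture as
\begin{equation}\label{bgc}
\Phi_H(\hat V(z))=\hat V(Xz)\,e^{-z^TYz/4},
\end{equation}
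where $X$ is a real $2n\times2n'$ matrix and $Y$ is real symmetric. On covariance matrices, $\gamma\mapsto X^T\gamma X+Y$. Throughout the paper we write
\begin{equation}\label{MN}
\Omega:=X^T\sigma X,\quad \Sigma:=\sigma-\Omega,\quad
M:=Y+i\sigma-i\Omega,\quad N:=Y-i\sigma-i\Omega .
\end{equation}
Complete positivity is the condition $M\geqslant0$. We shall use the identities
\begin{equation}\label{ids}
M+\bar M=N+\bar N=2Y,\qquad M+\bar N=2(Y+i\sigma),\qquad N=\bar M-2i\Omega .
\end{equation}
The transposition $\Theta$ maps $\hat V(z)$ to $\hat V(\Lambda z)$, with $\Lambda=\one\oplus(-\one)$. For the map $\Theta\circ\Phi$, the matrices $X$ and $M$ are thus replaced by $X\Lambda$ and $\Lambda N\Lambda$. The channel is called PPT if this map is completely positive, i.e., if $N\geqslant0$. We denote by ${\cal L}$ the one-mode $50\%$ pure-loss channel, for which $X=\one/\sqrt2$ and $Y=\one/2$.

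Let $\Phi_1,\Phi_2$ be BGCs with the same input. A Gaussian map ${\cal T}$ with matrices $L,Y_{\cal T}$ satisfies $\Phi_2={\cal T}\circ\Phi_1$ when $X_2=X_1L$ and $Y_2=L^TY_1L+Y_{\cal T}$. Imposing complete positivity on ${\cal T}$, we see that a connecting BGC exists if and only if there is a real $L$ with
\begin{equation}\label{connect}
X_1L=X_2,\qquad L^TM_1L\leqslant M_2 .
\end{equation}

A unitary dilation realizes $\Phi$ by a canonical unitary acting on the input and on $\ell$ environmental modes. The map from the input to the discarded modes is a \emph{weak complementary} channel. If the environment starts in a pure state, it is the \emph{complementary} channel $\tilde\Phi$, which is unique up to isometries. The channel is \emph{weakly degradable} if a weak complementary has the form ${\cal T}\circ\Phi$ for some channel ${\cal T}$. We call it \emph{anti-degradable} (AD) if $\Phi={\cal T}\circ\tilde\Phi$ for some channel ${\cal T}$. Since a weak complementary is a marginal of $\tilde\Phi$, this includes all channels called anti-degradable in Ref.~\cite{CEGH}. Note that $\tilde{\cal L}={\cal L}$.

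We write $Q$ and $P$ for the unassisted quantum and private capacities, without energy constraint. In a private code the decoding error tends to zero, and the states of the environment for different messages become indistinguishable in trace norm. We use three standard facts \cite{Devetak,WQ}: $Q\leqslant P$; AD channels have $P=0$; and $Q(\Phi)$ is at least the coherent information $S(\Phi(\hat\rho))-S(\tilde\Phi(\hat\rho))$ of any Gaussian input $\hat\rho$.

\section{Unitary dilations}

\subsection{Copies of the signal in the environment}

The receiver holds a noisy copy of the input quadratures $\hat RX$. If $\tilde X,\tilde Y,\tilde M$ are the matrices of $\tilde\Phi$, the environment forms a copy of the same quadratures through any real $L$ with $\tilde XL=X$. The next lemma describes the noise in all such copies. That $\rank[M]$ vacuum modes suffice for a dilation is known from Ref.~\cite{CEGH2}.

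\begin{lemma}[Environmental copies]\label{lem:copies}
Every BGC has a dilation with $\ell=\rank[M]$ vacuum modes, for which
\begin{equation}\label{copies}
\{L^T\tilde ML:\ L\ \mbox{real},\ \tilde XL=X\}
=\{G^\dagger MG:\ G\ \mbox{complex},\ \im(MG)=-\Omega\}.
\end{equation}
\end{lemma}

{\it Proof:} Write $M=F^\dagger F$, where $F$ is a complex $\ell\times2n'$ matrix of rank $\ell$. For a complex matrix $F'$, let $[F']$ be the real matrix obtained by stacking $\re F'$ on top of $\im F'$. Then
\begin{equation}
[F]^T(\one+i\sigma)[F']=F^\dagger F' .
\end{equation}
The symplectic Gram matrix of the columns of $\binom{X}{[F]}$ is therefore $\Omega+\im M=\sigma$. Complete these columns to a symplectic basis of $\rr^{2(n+\ell)}$ by columns $\binom{\tilde X}{[\tilde F]}$. With the environment in the vacuum, the associated canonical unitary realizes $\Phi$, because $[F]^T[F]=Y$. It realizes $\tilde\Phi$ with $\tilde M=\tilde F^\dagger\tilde F$.

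The added columns span the symplectic complement of the original ones. Hence, given $F'$, there is a real $L$ with $\tilde XL=X$ and $\tilde FL=F'$ if and only if $\Omega+\im(F^\dagger F')=0$. In that case $L^T\tilde ML=F'^\dagger F'$. Since $F$ is onto, every $F'$ has the form $FG$. $\blacksquare$

\subsection{The minimal number of environmental modes}

For $n'=n$, Ref.~\cite{CEGH2} constructs a dilation with $\rank[Y]-\rank[\Sigma]/2$ modes in a mixed Gaussian state, and conjectures that this number is optimal. A dimension count confirms this, even for non-Gaussian states.

\begin{prop}[Minimal mixed dilations]
If an $n$-mode BGC is realized by a canonical unitary and $\ell$ environmental modes in an arbitrary state $\hat\rho_E$, then $\ell\geqslant\rank[Y]-\rank[\Sigma]/2$.
\end{prop}

{\it Proof:} The unitary maps $\hat V(z)$ to $\hat V(Xz)\otimes\hat V(Zz)$, where $Z^T\sigma Z=\Sigma$ and $\Tr[\hat\rho_E\hat V(Zz)]=e^{-z^TYz/4}$. Thus $\ker Z\subseteq\ker Y$, and the range of $Z$ has dimension $k\geqslant\rank[Y]$. This range meets its symplectic complement in a subspace of dimension $k-\rank[\Sigma]$. The complement has dimension $2\ell-k$, so $k-\rank[\Sigma]\leqslant2\ell-k$. $\blacksquare$

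\section{Degradability and activation}

\subsection{A criterion for weak degradability}

Let $\Phi_1,\Phi_2$ be BGCs on the same $n$ input modes. A \emph{beam-splitter test} consists of an integer $m$, a pure covariance matrix $\Gamma$ of $n+m$ modes, and a real vector $d$. The pure state is displaced along $d$ by a Gaussian random amount, so that the average covariance matrix is $\Gamma+dd^T$. This ensemble is sent through $\Phi_j\otimes{\cal L}^{\otimes m}$. Its Holevo information $\chi_j$ is the output entropy for the input $\Gamma+dd^T$ minus the output entropy for the input $\Gamma$. We also define
\begin{equation}\label{fisher}
\gamma_j:=X_j^TX_j+Y_j,\qquad
{\cal F}_j(\tau):=X_j(\gamma_j+i\tau\sigma)^{-1}X_j^T .
\end{equation}

\begin{theorem}[Comparison by beam-splitter tests]\label{thm:compare}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Phi_2={\cal T}\circ\Phi_1$ for some channel ${\cal T}$;
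\item[(b)] $\chi_2\leqslant\chi_1$ for every beam-splitter test;
\item[(c)] ${\cal F}_2(\tau)\leqslant{\cal F}_1(\tau)$ for all $\tau\in(-1,1)$;
\item[(d)] $\Phi_2={\cal T}\circ\Phi_1$ for some BGC ${\cal T}$.
\end{itemize}
\end{theorem}

The ${\cal F}_j$ are Fisher information matrices for coherent-state inputs. The equivalence of (a), (c) and (d) is the channel form of the convertibility criterion for Gaussian shift models of Yamaguchi and Tajima \cite{YT}, and we do not claim it as new. The new implication is (b)$\Rightarrow$(c). By Eq.~(\ref{rankone}), entropies involve only averages over $\tau$, so the task is to make the helper modes concentrate such an average near one chosen value. In finite dimensions, related links between Fisher information and assisted capacities are studied in Refs.~\cite{Hirche,SSC}.

\medskip
{\it Proof:} The implication (d)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(b) is data processing. For completeness, (c)$\Rightarrow$(d) is proved in Appendix~\ref{app:A}. We assume that (c) fails and construct a test with $\chi_2>\chi_1$. Below, $C$ denotes constants that depend neither on $\tau$ nor on the small parameter $t$.

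(i) {\it A rational profile.} Let $D:={\cal F}_2-{\cal F}_1$. Then $D(-\tau)=\overline{D(\tau)}$, and $\|D(\tau)\|\leqslant C/(1-|\tau|)$ by Eq.~(\ref{edge}). By continuity and this symmetry, there are a vector $v$ and an interval in $(0,1)$ on which $v^\dagger Dv>0$. Take a nonzero real continuous function $\phi$ supported in that interval, and set $q_0(\tau)=\phi(\tau)v+\phi(-\tau)\bar v$. Then
\begin{equation}
\int_{-1}^1(1-\tau^2)^2\,q_0^\dagger Dq_0\,d\tau>0 .
\end{equation}
The real part of $q_0$ is even and its imaginary part is odd. By the Weierstrass theorem, $q_0$ is a uniform limit on $[-1,1]$ of functions $q(i\tau)$, where $q$ is a polynomial with coefficients in $\rr^{2n}$. Since $(1-\tau^2)^2D$ is bounded, the integral stays positive for one such $q$, of degree at most $2K-2$, say. For distinct and sufficiently large $\nu_1,\dots,\nu_K>1$, the function
\begin{equation}\label{profile}
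e(\tau):=\frac{(1-\tau^2)\,q(i\tau)}{\prod_{k=1}^K(1-\tau^2/\nu_k^2)}
=e_\infty+\sum_{k=1}^K\frac{p_k+i\tau p_k'}{\nu_k^2-\tau^2}
\end{equation}
then satisfies
\begin{equation}\label{profile2}
\int_{-1}^1e^\dagger De\,d\tau>0,\qquad\|e(\tau)\|\leqslant C(1-|\tau|).
\end{equation}
The second form in Eq.~(\ref{profile}) is a partial fraction expansion, with real vectors $e_\infty,p_k,p_k'$.

(ii) {\it The input.} The equation $(1+s)^2/(4s)=\nu_k^2$ has two distinct positive roots. Introduce one helper mode $\mu$ for each $k$ and each root, with parameters $s_\mu$ and $\nu_\mu=\nu_k$, so that $m=2K$. We order the helper coordinates mode by mode. Put
\begin{equation}
f(\tau):=\eta^2\sum_\mu\frac{1+s_\mu}{2s_\mu(\nu_\mu^2-\tau^2)},
\end{equation}
and fix $\eta>0$ so small that
\begin{equation}\label{Ipos}
I:=\frac14\int_{-1}^1\frac{e^\dagger De}{1+f}\,d\tau>0 .
\end{equation}
Next choose $u_\mu\in\rr^{2n}$ such that
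\begin{equation}\label{match}
e(\tau)=e_\infty-\sum_\mu\frac{\eta}{\sqrt{2s_\mu}}\;
\frac{\frac{1+s_\mu}2\,u_\mu+i\tau\sigma u_\mu}{\nu_\mu^2-\tau^2}.
\end{equation}
For each $k$, matching $p_k$ and $\sigma^{-1}p_k'$ gives two linear equations for two vectors $u_\mu$. They are solvable because the two roots differ. Define
\begin{equation}
B:=(u_1,\sigma u_1,\dots,u_m,\sigma u_m),\quad
H:=\begin{bmatrix}0&B\\B^T&0\end{bmatrix},\quad
S_0:=\one_{2n}\oplus\bigoplus_\mu\begin{bmatrix}s_\mu^{1/2}&0\\0&s_\mu^{-1/2}\end{bmatrix}.
\end{equation}
The symmetric matrix $H$ anticommutes with the commutation matrix, because $\sigma(u,\sigma u)+(u,\sigma u)\sigma_2=0$. Hence $\Gamma:=S_0\exp(tH)S_0$ is positive and symplectic, i.e., a pure covariance matrix. We complete the test by taking
\begin{equation}
d:=te_\infty\oplus\sqrt2\,w,\qquad w:=\eta\,(1,0,\dots,1,0)^T\in\rr^{2m}.
\end{equation}

(iii) {\it The outputs.} After $\Phi_j\otimes{\cal L}^{\otimes m}$, the covariance matrix and the direction of modulation are
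\begin{equation}
\Gamma_j=\begin{bmatrix}\gamma_j+O(t)&X_j^Tc\\c^TX_j&\beta\end{bmatrix},
\qquad d_j=tX_j^Te_\infty\oplus w .
\end{equation}
The matrices $\beta$ and $c$ do not depend on $j$, and
\begin{equation}
\beta=\bigoplus_\mu\begin{bmatrix}\frac{1+s_\mu}2&0\\0&\frac{1+s_\mu}{2s_\mu}\end{bmatrix}+O(t),\qquad
c=\frac t{\sqrt2}\big(\dots,s_\mu^{1/2}u_\mu,\ s_\mu^{-1/2}\sigma u_\mu,\dots\big)+O(t^2).
\end{equation}
Let $R_j(\tau)$ be the upper left block of $(\Gamma_j+i\tau\sigma)^{-1}$. Block inversion gives
\begin{equation}\label{schur}
d_j^T(\Gamma_j+i\tau\sigma)^{-1}d_j=f_t+e_t^\dagger X_jR_jX_j^Te_t ,
\end{equation}
where
\begin{equation}
f_t:=w^T(\beta+i\tau\sigma)^{-1}w\geqslant0,\qquad e_t:=te_\infty-c\,(\beta+i\tau\sigma)^{-1}w .
\end{equation}
At $t=0$, the $\mu$th block of $(\beta+i\tau\sigma)^{-1}w$ equals $\eta(\nu_\mu^2-\tau^2)^{-1}\big(\frac{1+s_\mu}{2s_\mu},\,i\tau\big)^T$. Since all $\nu_\mu>1$, Eq.~(\ref{match}) shows that
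\begin{equation}
f_t=f+O(t),\qquad e_t=te+O(t^2),
\end{equation}
uniformly on $[-1,1]$. By Eqs.~(\ref{rankone}) and (\ref{schur}),
\begin{equation}
\chi_2-\chi_1=\frac14\int_{-1}^1\big[\ln(1+x_2)-\ln(1+x_1)\big]d\tau,\qquad
x_j:=\frac{e_t^\dagger X_jR_jX_j^Te_t}{1+f_t}.
\end{equation}
For each $|\tau|<1$ we have $x_j/t^2\to e^\dagger{\cal F}_je/(1+f)$ as $t\to0$. Moreover $\|R_j\|\leqslant C/(1-|\tau|)$ by Eq.~(\ref{edge}), so Eq.~(\ref{profile2}) gives
\begin{equation}
0\leqslant x_j\leqslant Ct^2+\frac{Ct^4}{1-|\tau|}.
\end{equation}
Using $\ln(1+x+x')\leqslant x+\sqrt{x'}$, we can bound $t^{-2}\ln(1+x_j)$ by the integrable function $C+C(1-|\tau|)^{-1/2}$. Dominated convergence yields $t^{-2}(\chi_2-\chi_1)\to I>0$. Thus (b) fails for small $t\neq0$. $\blacksquare$

\medskip
Take $\Phi_1=\Phi$ and let $\Phi_2$ be the weak complementary of a dilation with a Gaussian environment. Condition (c) then decides weak degradability for that dilation. It covers singular $X$ and $\tilde X$, any $\ell$, and non-Gaussian connecting maps.

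\subsection{Anti-degradability and the beam splitter}

For anti-degradability the dilation can be eliminated from the criterion. We need the elementary identity
\begin{equation}\label{inf}
\inf_{0<\lambda<1}\Big(\frac{p^2}\lambda+\frac{q^2}{1-\lambda}\Big)\big(\lambda r^2+(1-\lambda)s^2\big)=(pr+qs)^2,
\qquad p,q,r,s\geqslant0,
\end{equation}
and a matrix version of a decomposition argument of Pisier from operator space theory (see Ref.~\cite{Xu}). A proof is included in Appendix~\ref{app:A}.

\begin{lemma}[Splitting of a form]\label{lem:split}
Let $Z,F_1,F_2,G_1,G_2$ be complex matrices such that
$|x^\dagger Zy|\leqslant\|F_1x\|\|G_1y\|+\|F_2x\|\|G_2y\|$ for all vectors $x,y$. Then $Z=F_1^\dagger T_1G_1+F_2^\dagger T_2G_2$ for some contractions $T_1,T_2$.
\end{lemma}

\begin{theorem}[Anti-degradability or activation]\label{thm:AD}
For any BGC $\Phi$ the following are equivalent:
\begin{itemize}
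\item[(a)] $\Phi$ is anti-degradable;
\item[(b)] for all $\theta\in(0,\pi)$,
\begin{equation}\label{pencil}
W(\theta):=\begin{bmatrix}Y+i\cos\theta\,\Sigma&i\sin\theta\,\Omega\\ i\sin\theta\,\Omega&Y-i\cos\theta\,\Sigma\end{bmatrix}\geqslant0\,;
\end{equation}
\item[(c)] $P(\Phi\otimes{\cal L})=0$;
\item[(d)] $Q(\Phi\otimes{\cal L})=0$.
\end{itemize}
If they fail, then for some $m$ a Gaussian input has positive coherent information for $\Phi\otimes{\cal L}^{\otimes m}$.
\end{theorem}

{\it Proof:} A product of AD channels is AD, so (a)$\Rightarrow$(c)$\Rightarrow$(d). Suppose that (a) fails. Theorem~\ref{thm:compare}, with $\Phi_1=\tilde\Phi$ and $\Phi_2=\Phi$, provides a test with $\chi_2>\chi_1$. The channels $\Phi\otimes{\cal L}^{\otimes m}$ and $\tilde\Phi\otimes{\cal L}^{\otimes m}$ are complementary, so their output entropies agree on the pure input $\Gamma$. Hence $\chi_2-\chi_1$ is the coherent information of the Gaussian input $\Gamma+dd^T$. By leaving $m-1$ out of $m$ uses of $\Phi$ idle, we obtain
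\begin{equation}
Q(\Phi\otimes{\cal L})\geqslant\frac1m\,Q(\Phi\otimes{\cal L}^{\otimes m})>0 .
\end{equation}

It remains to prove (a)$\Leftrightarrow$(b). By Theorem~\ref{thm:compare}, Eq.~(\ref{connect}) and Lemma~\ref{lem:copies}, $\Phi$ is AD if and only if some $G$ satisfies $\im(MG)=-\Omega$ and $G^\dagger MG\leqslant M$. Write $M=F^\dagger F$ with $F$ onto. The inequality says that $FG=TF$ for a contraction $T$, and every contraction arises in this way. Thus (a) is equivalent to the existence of a contraction $T$ with
\begin{equation}\label{contr}
\im(F^\dagger TF)=-\Omega .
\end{equation}
Equation~(\ref{contr}) reads $-2i\Omega=F^\dagger TF-\bar F^\dagger\bar T\bar F$, and so implies
\begin{equation}\label{scalar}
2|x^\dagger\Omega y|\leqslant\|Fx\|\|Fy\|+\|\bar Fx\|\|\bar Fy\|\qquad\mbox{for all }x,y.
\end{equation}
Conversely, Eq.~(\ref{scalar}) and Lemma~\ref{lem:split} give $-2i\Omega=F^\dagger T_1F+\bar F^\dagger T_2\bar F$. Taking imaginary parts shows that $T=(T_1-\bar T_2)/2$ solves Eq.~(\ref{contr}).

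Finally, put $\lambda=\cos^2(\theta/2)$. The diagonal blocks of $W(\theta)$ are $\lambda M+(1-\lambda)\bar M$ and $(1-\lambda)M+\lambda\bar M$, and $\sin^2\theta=4\lambda(1-\lambda)$. So $W(\theta)\geqslant0$ means that, for all $x,y$,
\begin{equation}
4|x^\dagger\Omega y|^2\leqslant\big(\lambda\|Fx\|^2+(1-\lambda)\|\bar Fx\|^2\big)
\Big(\frac{\|Fy\|^2}\lambda+\frac{\|\bar Fy\|^2}{1-\lambda}\Big).
\end{equation}
By Eq.~(\ref{inf}), this holds for all $\lambda$ exactly when Eq.~(\ref{scalar}) does. $\blacksquare$

\medskip
The channel ${\cal L}$ is therefore a universal helper. If a BGC has positive capacity together with any AD channel, for instance a symmetric side channel \cite{SSW}, then it has positive capacity together with ${\cal L}$. The equivalence of (a) and (d) has no analogue for general channels, as the qutrit example of Ref.~\cite{ZW1} shows.

Condition (b) contains no auxiliary matrix, unlike the semidefinite program of Ref.~\cite{LKAW}. Its member $\theta=\pi/2$ is $Y+i\Omega\geqslant0$, the criterion found there for one output mode. If this member fails, no helper is needed. Indeed, let $w_1+iw_2$ be a violating vector. Then $w_1^T\Omega w_2\neq0$ because $Y\geqslant0$, and $w_1^T\sigma w_2\neq0$ because $\bar M\geqslant0$. So $w_1,w_2$ define one output mode, fed by the one input mode spanned by $Xw_1,Xw_2$. This one-mode channel is not AD, and hence has $Q>0$ by Ref.~\cite{OneMode}. The next section shows that the other values of $\theta$ behave differently.

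\section{Channels with zero private capacity}

Both results of this section use one particular environmental copy. If $Y>0$, put $G=\frac12Y^{-1}N$. By Eq.~(\ref{MN}),
\begin{equation}
\im(MG)=\tfrac12\big[(\sigma-\Omega)-(\sigma+\Omega)\big]=-\Omega .
\end{equation}
Lemma~\ref{lem:copies} therefore provides a real $L$ with
\begin{equation}\label{special}
\tilde XL=X,\qquad M':=L^T\tilde ML=\tfrac14\,NY^{-1}MY^{-1}N .
\end{equation}

For two input states $\hat\rho_0,\hat\rho_1$ of $k$ channel uses, let
\begin{equation}
\Delta_B:=\tfrac12\|\Phi^{\otimes k}(\hat\rho_0-\hat\rho_1)\|_1,\qquad
\Delta_E:=\tfrac12\|\tilde\Phi^{\otimes k}(\hat\rho_0-\hat\rho_1)\|_1 .
\end{equation}
A sequence of private codes of positive rate contains pairs of codewords with $\Delta_B\to1$ and $\Delta_E\to0$. To prove $P=Q=0$ it suffices to exclude this.

\subsection{PPT channels}

\begin{theorem}[Gaussian PPT channels have no private capacity]\label{thm:PPT}
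A BGC $\Phi$ is PPT if and only if $\Theta\circ\Phi={\cal T}\circ\tilde\Phi$ for some BGC ${\cal T}$. In that case $\Delta_E\geqslant\Delta_B$ for all $k,\hat\rho_0,\hat\rho_1$, and $P(\Phi)=0$.
\end{theorem}

{\it Proof:} If ${\cal T}$ exists, $\Theta\circ\Phi$ is completely positive. Conversely, let $N\geqslant0$. By Eq.~(\ref{ids}) we have $Y+i\sigma\geqslant0$, so $Y>0$, and also $M\leqslant2Y$ and $N\leqslant2Y$. Hence
\begin{equation}
M'\leqslant\tfrac12NY^{-1}N\leqslant N .
\end{equation}
The matrix $L\Lambda$ thus satisfies Eq.~(\ref{connect}) for the pair $\tilde\Phi$, $\Theta\circ\Phi$, which gives ${\cal T}$. The map $\Theta^{\otimes k}$ is a full transposition and preserves the trace norm, while ${\cal T}^{\otimes k}$ contracts it. So $\Delta_B\leqslant\Delta_E$. $\blacksquare$

\medskip
Degradability up to transposition was introduced in Ref.~\cite{BDHM}, and was used in Ref.~\cite{ZW2} to show that a particular four-level channel has $P=0$. Theorem~\ref{thm:PPT} says that for Gaussian channels this property follows from PPT alone. In finite dimensions, PPT channels can have $P>0$ \cite{HPHH,SY}.

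\subsection{Beyond the PPT condition}

\begin{theorem}[Zero capacity near PPT channels]\label{thm:beyond}
Let $0<\kappa\leqslant1$ and $\epsilon:=(\kappa/3)^{43/\kappa}$. If a BGC on any number of modes satisfies
\begin{equation}\label{hyp}
M\geqslant\kappa Y,\qquad N\geqslant-\epsilon Y,
\end{equation}
then $\Delta_E\geqslant\Delta_B^2$ for all $k,\hat\rho_0,\hat\rho_1$, and $P(\Phi)=Q(\Phi)=0$. In particular, every PPT channel with $M>0$ has a neighbourhood, in the space of pairs $(X,Y)$, on which both capacities vanish.
\end{theorem}

We show that the environment can reproduce the mean of an output observable with no larger second moment. This strategy is due to Zhu and Wang \cite{ZW1}, and the passage to trace distances follows Hirche \cite{Hirche}. Their tensorization argument requires the comparison to hold in the presence of an arbitrary reference system. It would exclude activation by AD helpers, so by Theorem~\ref{thm:AD} it cannot serve here. We use instead a matrix inequality that is uniform in the dimension, proved in Appendix~\ref{app:B}. Angular brackets denote the uniform average over $\varphi\in[0,2\pi]$.

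\begin{lemma}[Averaged tensor powers]\label{lem:tensor}
Let $\kappa,\epsilon$ be as above and $\delta:=\kappa/5$. Let $N=N_+-N_-$ be a Hermitian matrix with spectrum in $[-\epsilon,3]$, split into its positive and negative parts. Define
\begin{equation}
K_\varphi:=(1-\delta+\delta e^{i\varphi})N_++(-2+e^{-i\varphi})N_- .
\end{equation}
Then, for every integer $r\geqslant0$,
\begin{equation}\label{tensor}
(1-\delta)^{2r}\,|N|^{\otimes r}\leqslant\delta\kappa^r\one+(1-\delta)\big\langle K_\varphi^{\otimes r}\big\rangle .
\end{equation}
\end{lemma}

{\it Proof of Theorem~\ref{thm:beyond}:} The hypotheses are preserved under direct sums, so $\Phi^{\otimes k}$ satisfies them too. It is thus enough to treat $k=1$. Equations~(\ref{ids}) and (\ref{hyp}) give $(2+\epsilon)Y+2i\sigma\geqslant0$. Hence $Y>0$, and Eq.~(\ref{special}) is available.

(i) {\it Second moments.} Let $\hat A=\sum_zc_z\hat V(z)$ be a finite sum with $c_{-z}=\bar c_z$, so that $\hat A$ is self-adjoint. Define the self-adjoint observable of the environment
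\begin{equation}
\hat A':=\sum_zc_z\,e^{-z^T(Y-L^T\tilde YL)z/4}\,\hat V(Lz).
\end{equation}
The $z$th terms of $\hat A$ and $\hat A'$ are mapped by $\Phi_H$ and $\tilde\Phi_H$, respectively, to the same operator $\hat a_z:=c_ze^{-z^TYz/4}\hat V(Xz)$. In particular,
\begin{equation}\label{means}
\tilde\Phi_H(\hat A')=\Phi_H(\hat A).
\end{equation}
Fix an input state $\hat\rho$. For any complex matrix $K$, set
\begin{equation}\label{h}
h(K):=\sum_{z,z'}e^{z^TKz'/2}\,\Tr[\hat\rho\,\hat a_z^\dagger\hat a_{z'}] .
\end{equation}
Equations~(\ref{weyl}) and (\ref{bgc}) give
\begin{align}
\Phi_H\big(\hat V(z)^\dagger\hat V(z')\big)&=e^{z^TMz'/2}\,\Phi_H(\hat V(z))^\dagger\,\Phi_H(\hat V(z')),\label{prod}\\
\hat V(z')\hat V(z)^\dagger&=e^{-iz^T\sigma z'}\,\hat V(z)^\dagger\hat V(z').\label{swap}
\end{align}
The expectations of $\hat A^\dagger\hat A$ and $\hat A\hat A^\dagger$ at the output are therefore $h(M)$ and $h(M-2i\sigma)=h(N)$. These are equal because $\hat A$ is self-adjoint. Applying Eq.~(\ref{prod}) to $\tilde\Phi$ as well, we get
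\begin{equation}\label{moments}
\Tr[\Phi(\hat\rho)\hat A^2]=h(M)=h(N),\qquad\Tr[\tilde\Phi(\hat\rho)\hat A'^2]=h(M').
\end{equation}
We claim that $h(M')\leqslant h(M)$.

(ii) {\it Two positive expansions.} By Eq.~(\ref{swap}), $\hat a_{z'}\hat a_z^\dagger=e^{-iz^T\Omega z'}\hat a_z^\dagger\hat a_{z'}$. So $h(K-2i\Omega)$ is given by Eq.~(\ref{h}) with the order of the two operators reversed. Both $\Tr[\hat\rho\,\hat a_z^\dagger\hat a_{z'}]$ and $\Tr[\hat\rho\,\hat a_{z'}\hat a_z^\dagger]$ are positive semidefinite matrices in the indices $z,z'$. Expanding the exponentials gives
\begin{equation}\label{expand}
h(K)=\sum_{r\geqslant0}\Tr[\Pi_rK^{\otimes r}],\qquad
h(K-2i\Omega)=\sum_{r\geqslant0}\Tr[\Pi_r'K^{\otimes r}],
\end{equation}
with $\Pi_r,\Pi_r'\geqslant0$. Explicitly,
\begin{equation}
\Pi_r=\frac1{2^rr!}\sum_{z,z'}\Tr[\hat\rho\,\hat a_z^\dagger\hat a_{z'}]\,(z'z^T)^{\otimes r},
\end{equation}
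and $\Pi_r'$ has the reversed order. The sums over $z,z'$ are finite, so both series converge uniformly on bounded sets.

Now replace every matrix $K$ by $Y^{-1/2}KY^{-1/2}$, and absorb this real congruence in $\Pi_r$ and $\Pi_r'$. We may then compute as if $Y=\one$. By Eqs.~(\ref{ids}) and (\ref{hyp}),
\begin{equation}\label{bounds}
\kappa\one\leqslant M,\bar M\leqslant(2-\kappa)\one,\qquad-\epsilon\one\leqslant N\leqslant(2+\epsilon)\one .
\end{equation}

(iii) {\it The first expansion.} Since $\epsilon\leqslant\kappa/5$,
\begin{equation}
0\leqslant M'=\tfrac14NMN\leqslant\tfrac14(2-\kappa)(2+\epsilon)|N|\leqslant(1-2\delta)|N|\leqslant(1-\delta)^2|N| .
\end{equation}
Tensor powers preserve the order of positive matrices. Lemma~\ref{lem:tensor} thus gives $M'^{\otimes r}\leqslant\delta M^{\otimes r}+(1-\delta)\langle K_\varphi^{\otimes r}\rangle$ for all $r$. Taking traces against $\Pi_r$ and summing,
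\begin{equation}\label{first}
h(M')\leqslant\delta\,h(M)+(1-\delta)\langle h(K_\varphi)\rangle .
\end{equation}

(iv) {\it The second expansion.} Put $E:=\delta N_++N_-$, so that $0\leqslant E\leqslant\kappa\one\leqslant\bar M$. Let $U_\varphi$ be the unitary equal to $e^{-i\varphi}$ on the support of $N_-$ and to $e^{i\varphi}$ on its orthogonal complement. Since $N+2i\Omega=\bar M$,
\begin{equation}
K_\varphi+2i\Omega=(\bar M-E)+E^{1/2}U_\varphi E^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality, $|x^\dagger(K_\varphi+2i\Omega)y|^2\leqslant(x^\dagger\bar Mx)(y^\dagger\bar My)$. Therefore $K_\varphi+2i\Omega=\bar M^{1/2}T\bar M^{1/2}$ for a contraction $T$. As $T^{\otimes r}$ is also a contraction, the second series in Eq.~(\ref{expand}) gives
\begin{equation}
|h(K_\varphi)|\leqslant\sum_{r\geqslant0}\Tr[\Pi_r'\bar M^{\otimes r}]=h(N)=h(M).
\end{equation}
Together with Eq.~(\ref{first}), this proves the claim. Since $\hat\rho$ was arbitrary,
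\begin{equation}\label{variance}
\tilde\Phi_H(\hat A'^2)\leqslant\Phi_H(\hat A^2).
\end{equation}

(v) {\it Trace distances.} Let $\|\hat A\|\leqslant1$, and let $p_j$ be the distribution of $\hat A'$ in the state $\tilde\Phi(\hat\rho_j)$. By Eq.~(\ref{means}), the Cauchy--Schwarz inequality and Eq.~(\ref{variance}),
\begin{align}
\Big(\tfrac12\Tr[\Phi(\hat\rho_0-\hat\rho_1)\hat A]\Big)^2
&=\Big(\tfrac12\int x\,d(p_0-p_1)\Big)^2\nonumber\\
&\leqslant\tfrac12\|p_0-p_1\|_1\cdot\tfrac12\int x^2\,d(p_0+p_1)\leqslant\Delta_E .
\end{align}
Finite sums of Weyl operators form a $*$-algebra that is weakly dense in the bounded operators. By the Kaplansky density theorem, its self-adjoint contractions are strongly dense in all self-adjoint contractions. The supremum of the left-hand side is therefore $\Delta_B^2$.

Finally, a PPT channel with $M>0$ satisfies both inequalities (\ref{hyp}) strictly for small $\kappa$, and so do all nearby channels. $\blacksquare$

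\medskip
Combining these results with Theorem~\ref{thm:AD} gives the following.

\begin{corollary}[Gaussian superactivation of the private capacity]\label{cor}
Let $\Phi$ be a BGC that is PPT or satisfies Eq.~(\ref{hyp}), and that violates Eq.~(\ref{pencil}) for some $\theta$. Then
\begin{equation}
P(\Phi)=P({\cal L})=0,\qquad P(\Phi\otimes{\cal L})\geqslant Q(\Phi\otimes{\cal L})>0 .
\end{equation}
\end{corollary}

In particular, the pairs of Ref.~\cite{SSY} superactivate the private capacity as well as the quantum capacity. Finite-dimensional pairs with $P=0$ for each factor and $Q>0$ for the product are given in Ref.~\cite{ZW1}.

\section{Two-mode bosonic Gaussian channels}

We apply the general results to the channels
\begin{equation}\label{family}
X=\one_2\oplus J^T,\qquad J=\begin{bmatrix}a&b\\-b&a\end{bmatrix},\qquad Y=y\one_4 ,
\end{equation}
and write $g:=a+ib$. For $b\neq0$, these are the class C channels of Ref.~\cite{CEGH} with a thermal environment. If its mean photon number is $\bar n$, the noise matrix used there is $(2\bar n+1)(|1-1/g|^2\one_2\oplus|g|^2\one_2)$. Opposite squeezings of the input and the output leave $X$ unchanged and bring this matrix to the form (\ref{family}), with $y=(2\bar n+1)|1-g|$.

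\subsection{Anti-degradability and PPT thresholds}

\begin{prop}[Exact thresholds]
The map (\ref{family}) is a channel if and only if $y\geqslant|1-g|$. Such a channel is PPT if and only if $y\geqslant y_{\rm PPT}$, and AD if and only if $y\geqslant y_{\rm AD}$, where
\begin{equation}
y_{\rm PPT}:=|1+g|,\qquad y_{\rm AD}:=\tfrac12+\big|g-\tfrac12\big| .
\end{equation}
\end{prop}

{\it Proof:} We have $i\Omega=aE_1+bE_2$, where
\begin{equation}
E_1:=i\sigma_4,\qquad E_2:=-i\begin{bmatrix}0&\sigma_2\\\sigma_2&0\end{bmatrix}
\end{equation}
are anticommuting Hermitian involutions. Hence $i(\sigma-\Omega)$ has eigenvalues $\pm|1-g|$, and $i(\sigma+\Omega)$ has eigenvalues $\pm|1+g|$. This proves the first two statements.

Let $\pi_1,\pi_2$ be the Pauli $z$ and $x$ matrices acting on the block index of $W(\theta)$. Then
\begin{equation}
W(\theta)=y\one+\sum_{j,k}B_{jk}\,E_j\otimes\pi_k,\qquad
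B=\begin{bmatrix}(1-a)\cos\theta&a\sin\theta\\-b\cos\theta&b\sin\theta\end{bmatrix}.
\end{equation}
A real singular value decomposition of $B$ turns the sum into $\beta_1E_1'\otimes\pi_1'+\beta_2E_2'\otimes\pi_2'$, where the primed pairs are again anticommuting involutions. The two tensor products commute. Conjugation by $\one\otimes\pi_k'$ changes the sign of exactly one of them, so all four joint signs occur. The least eigenvalue of $W(\theta)$ is therefore $y-\beta_1-\beta_2$, and
\begin{equation}
(\beta_1+\beta_2)^2=\Tr[B^TB]+2|\Det[B]|
=|1-g|^2\cos^2\theta+|g|^2\sin^2\theta+|b\sin2\theta| .
\end{equation}
The right-hand side equals $|g-\frac12|^2+\frac14+(\frac12-a)\cos2\theta+|b\sin2\theta|$. Its supremum over $\theta$ is $y_{\rm AD}^2$, and Theorem~\ref{thm:AD} completes the proof. $\blacksquare$

\subsection{Channels with zero quantum capacity}

Let $a>0$. Then $|1-g|<(1-\kappa)|1+g|$ for some $\kappa\in(0,1)$, and Theorem~\ref{thm:beyond} gives $P=Q=0$ whenever
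\begin{equation}
y\geqslant y_0:=\max\Big\{\frac{|1-g|}{1-\kappa},\ \frac{|1+g|}{1+\epsilon}\Big\}.
\end{equation}
Note that $y_0<y_{\rm PPT}$. At fixed $a$, the difference $y_{\rm AD}-y_{\rm PPT}$ tends to $1/2$ as $|b|\to\infty$. So for every $a>0$ and all large $|b|$, the following three regimes are nonempty:
\begin{equation*}
\begin{array}{c|cccc}
&\mbox{AD}&\mbox{PPT}&P(\Phi),\ Q(\Phi)&Q(\Phi\otimes{\cal L})\\\hline
y\geqslant y_{\rm AD}&\mbox{yes}&\mbox{yes}&0&0\\
y_{\rm PPT}\leqslant y<y_{\rm AD}&\mbox{no}&\mbox{yes}&0&>0\\
y_0<y<y_{\rm PPT}&\mbox{no}&\mbox{no}&0&>0
\end{array}
\end{equation*}
For example, $g=1+4i$ allows $\kappa=1/10$. Then $y_{\rm AD}=(1+\sqrt{65})/2\approx4.53$, $y_{\rm PPT}=\sqrt{20}\approx4.47$, and $y_0=\sqrt{20}/(1+\epsilon)$ with $\epsilon=30^{-430}$. At this value of $g$, the best zero-capacity condition of Ref.~\cite{CEGH} is $y\geqslant\sqrt{9177/272}\approx5.81$.

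In the last regime, the inequalities (\ref{hyp}) are strict, and both $N$ and some $W(\theta)$ have a negative eigenvalue. These properties persist under arbitrary small changes of $X$ and $Y$.

\begin{corollary}[Zero capacity without anti-degradability or PPT]
There is a nonempty open set of two-mode BGCs that are neither AD nor PPT, and that satisfy $P(\Phi)=Q(\Phi)=0$ and $Q(\Phi\otimes{\cal L})>0$.
\end{corollary}

By the one-mode theorem \cite{OneMode}, two is the least number of modes for which this can happen.

\section{Conclusions}

When a $50\%$ pure-loss channel is available as a helper, the zero-capacity problem for Gaussian channels has a complete solution. Anti-degradability is the only obstruction, and Eq.~(\ref{pencil}) decides it. Without the helper, the private capacity vanishes on all PPT channels, and also on an open set of channels that are neither PPT nor anti-degradable. The one-mode characterization of zero capacity therefore does not extend to two modes, even if the PPT channels are added to it.

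We have not determined the whole set of Gaussian channels with zero unassisted capacity. The constant in Theorem~\ref{thm:beyond} is very small and has not been optimized. In the example $g=1+4i$, the remark after Theorem~\ref{thm:AD} gives $Q>0$ for $y<\sqrt{17}$, and the interval from there to $y_0$ remains undecided. The proof of Theorem~\ref{thm:AD} also gives no bound on the number of helper modes or on the activated rate.

\appendix

\section{Proofs of Lemma \ref{lem:split} and of (c)$\Rightarrow$(d) in Theorem \ref{thm:compare}}\label{app:A}

\subsection{Splitting of a form}

The matrices $F_1^\dagger T_1G_1+F_2^\dagger T_2G_2$, with $T_1,T_2$ contractions, form a compact convex set. By separation, it contains $Z$ provided that
\begin{equation}\label{dual}
|\Tr[ZA]|\leqslant\|G_1AF_1^\dagger\|_1+\|G_2AF_2^\dagger\|_1
\end{equation}
for every matrix $A$. Replacing $F_j$ by $(F_j^\dagger F_j+t\one)^{1/2}$, and likewise $G_j$, preserves the hypothesis. The right-hand side of Eq.~(\ref{dual}) is recovered as $t\downarrow0$. We may thus assume that all four matrices are invertible.

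Let $r=\rank[A]$. The singular value decomposition of $G_jAF_j^\dagger$ gives $A=U_jV_j^\dagger$, where $U_j$ and $V_j$ have $r$ independent columns and
\begin{equation}
\|G_jU_j\|_2^2=\|F_jV_j\|_2^2=\|G_jAF_j^\dagger\|_1 .
\end{equation}
Two such factorizations are related by $U_2=U_1R$ and $V_2=V_1(R^\dagger)^{-1}$, with $R$ invertible. We may multiply each pair $U_j,V_j$ on the right by a unitary, and so arrange that $R$ is diagonal with entries $r_k>0$. Let $y_k$ and $x_k$ be the columns of $U_1$ and $V_1$. Then
\begin{align}
|\Tr[ZA]|&\leqslant\sum_k|x_k^\dagger Zy_k|
\leqslant\sum_k\|F_1x_k\|\|G_1y_k\|+\sum_k\|F_2x_k/r_k\|\,\|r_kG_2y_k\|\nonumber\\
&\leqslant\|F_1V_1\|_2\|G_1U_1\|_2+\|F_2V_2\|_2\|G_2U_2\|_2 ,
\end{align}
which is Eq.~(\ref{dual}). $\blacksquare$

\subsection{Construction of the connecting map}

Write $\gamma_j+i\sigma=C_j^\dagger C_j$. With $\lambda=(1+\tau)/2$,
\begin{equation}
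\gamma_j+i\tau\sigma=\lambda C_j^\dagger C_j+(1-\lambda)\bar C_j^\dagger\bar C_j .
\end{equation}
Let ${\cal V}$ be the space of complex triples $(u,v,x)$ with $C_1^\dagger u+\bar C_1^\dagger v=X_1^Tx$. For such a triple, the Cauchy--Schwarz inequality gives
\begin{equation}
x^\dagger{\cal F}_1(\tau)x=\sup_{w\neq0}\frac{|u^\dagger C_1w+v^\dagger\bar C_1w|^2}{w^\dagger(\gamma_1+i\tau\sigma)w}
\leqslant\frac{\|u\|^2}\lambda+\frac{\|v\|^2}{1-\lambda}.
\end{equation}
On the other hand, for every $y$,
\begin{equation}
|x^\dagger X_2y|^2\leqslant x^\dagger{\cal F}_2(\tau)x\;\big(\lambda\|C_2y\|^2+(1-\lambda)\|\bar C_2y\|^2\big).
\end{equation}
Condition (c) and Eq.~(\ref{inf}) now imply that $|x^\dagger X_2y|\leqslant\|u\|\|C_2y\|+\|v\|\|\bar C_2y\|$ on ${\cal V}$. Applying Lemma~\ref{lem:split} in a basis of ${\cal V}$, we find contractions $T_1,T_2$ with
\begin{equation}
x^\dagger X_2y=u^\dagger T_1C_2y+v^\dagger T_2\bar C_2y\qquad\mbox{for all }(u,v,x)\in{\cal V}\mbox{ and all }y.
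\end{equation}
So $(T_1C_2y,\,T_2\bar C_2y,\,-X_2y)$ lies in ${\cal V}^\perp$, which is the range of $w\mapsto(C_1w,\bar C_1w,-X_1w)$. Hence there is a complex matrix $L_0$ with
\begin{equation}
C_1L_0=T_1C_2,\qquad\bar C_1L_0=T_2\bar C_2,\qquad X_1L_0=X_2 .
\end{equation}
Its real part $L$ satisfies $X_1L=X_2$ and $C_1L=\frac12(T_1+\bar T_2)C_2$. Thus $L^T(\gamma_1+i\sigma)L\leqslant\gamma_2+i\sigma$. Since $\gamma_j+i\sigma=M_j+X_j^T(\one+i\sigma)X_j$, this is Eq.~(\ref{connect}). $\blacksquare$

\section{Proof of Lemma \ref{lem:tensor}}\label{app:B}

For $r=0$, both sides of Eq.~(\ref{tensor}) equal one. For $r\geqslant1$, both are diagonal in a product eigenbasis of $N$. Consider a basis vector with $k$ factors of nonnegative eigenvalue and $j=r-k$ factors of negative eigenvalue. Let $p\leqslant3^k\epsilon^j$ be the product of the moduli of these eigenvalues. We must show that
\begin{equation}\label{goal}
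(1-\delta)^{2r}p\leqslant\delta\kappa^r+(1-\delta)\,c_{kj}\,p,\qquad
c_{kj}:=\big\langle(1-\delta+\delta e^{i\varphi})^k(-2+e^{-i\varphi})^j\big\rangle .
\end{equation}
Clearly $|c_{kj}|\leqslant3^j$. With $x:=\delta/(2-2\delta)$, the binomial theorem gives
\begin{equation}
c_{kj}=(1-\delta)^k\,2^j\,m_j,\qquad m_j:=\sum_l\binom kl\binom jl(-1)^{j-l}x^l .
\end{equation}
Up to sign, the $m_j$ are Meixner polynomials in $k$. Their generating function is
\begin{equation}
m(t):=\sum_jm_jt^j=\big(1+(1+x)t\big)^k(1+t)^{-k-1}.
\end{equation}
It satisfies $(1+t)(1+(1+x)t)\,m'(t)=(kx-1-(1+x)t)\,m(t)$. Comparing coefficients, we get
\begin{equation}
(j+1)m_{j+1}=\big[kx-1-(2+x)j\big]m_j-(1+x)j\,m_{j-1},\qquad m_0=1,\quad m_{-1}=0 .
\end{equation}
If $m_j\geqslant m_{j-1}\geqslant0$ and $kx\geqslant(4+2x)(j+1)$, then
\begin{equation}
(j+1)m_{j+1}\geqslant\big[kx-1-(3+2x)j\big]m_j\geqslant(j+1)m_j .
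\end{equation}
Since $x/(4+2x)=\delta/(8-6\delta)\geqslant\delta/8$, induction shows that $m_j\geqslant1$ for all $j\leqslant\delta k/8$. We distinguish two cases.

(i) Suppose $j\leqslant\delta k/8$. Then $k\geqslant1$ and $(1-\delta)c_{kj}\geqslant(1-\delta)^{k+1}\geqslant(1-\delta)^{2r}$. This proves Eq.~(\ref{goal}).

(ii) Suppose $j>\delta k/8$. Then $j\geqslant1$ and $k<40j/\kappa$, and it suffices to show that $(1+3^j)p\leqslant\delta\kappa^r$. Indeed,
\begin{equation}
\frac{(1+3^j)p}{\kappa^r}\leqslant\Big[\frac{4\epsilon}\kappa\Big(\frac3\kappa\Big)^{40/\kappa}\Big]^j
=\Big[\frac4\kappa\Big(\frac\kappa3\Big)^{3/\kappa}\Big]^j
\leqslant\Big[\frac{4\kappa^2}{27}\Big]^j\leqslant\delta .\qquad\blacksquare
\end{equation}

\end{document}
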